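\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\HH}{H\!H}
\newcommand{\bbar}{\mathsf{bar}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\twohat}{{}^{^\wedge}_2}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Formality of cochains]{Formality for finite groups with semidihedral or
generalised quaternion Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 20J06, Secondary: 16E40, 16E45, 55P35}
\keywords{$A_\infty$ algebras, cohomology of groups, formality,
Hochschild cohomology, loop spaces}

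\begin{document}

\begin{abstract}
For three families of finite groups of tame representation type, Benson
proved that the cochains on $BG$ are formal in characteristic two, and found
the $A_\infty$ structure on the homology of $\Omega BG\twohat$. We give a
short proof, common to the three families, which uses nothing about $G$
except its cohomology ring.
\end{abstract}

\maketitle

\section*{Preface}

Our aim is to simplify the proof of the formality theorem announced in the
preface of Benson's memoir~\cite{B}, and of the main theorem of its
semidihedral chapter.

The obstructions to formality lie in the Hochschild cohomology of the ring
$H^*BG$. Benson disposes of them, in the semidihedral cases, with a second
grading obtained from the structure of the principal block. We use instead a
property of every group: if $P$ is a projective resolution of the trivial
module, endomorphisms of the two factors of $P\otimes P$ commute. It follows
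that the first obstruction is killed by contraction with any cohomology class.
For the rings in question, such an obstruction is determined by one
coefficient, of degree two modulo four, in a ring which vanishes in those
degrees.

\section{Introduction}

Let $G$ be a finite group and $\kk$ a field of characteristic two, used for
all coefficients. Degrees are homological, so $R=H^*BG$ lives in non-positive
degrees. We consider three cases.
\begin{itemize}
\item[(S1)] The Sylow $2$-subgroups are semidihedral, and $G$ has no subgroup
of index two.
\item[(S2)] The Sylow $2$-subgroups are semidihedral, and $G$ has two classes
of involutions and one class of elements of order four.
\item[(Q)] The Sylow $2$-subgroups are quaternion or generalised quaternion,
and $G$ has no subgroup of index two.
\end{itemize}
The cohomology rings were found by Martino~\cite{M}, Martino and
Priddy~\cite{MP} and Sasaki~\cite{S}. They are as follows; in Case~(Q) we have
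exchanged the names given to $y$ and $z$ in~\cite{B}.
\[
\begin{array}{|c|c|ccc|}\hline
\text{Case}&R&|x|&|y|&|z|\\ \hline
\text{(S1)}&\kk[x,y,z]/(x^2y+z^2)&-3&-4&-5\\
\text{(S2)}&\kk[x,y,z]/(x^2y+z^2)&-1&-4&-3\\
\text{(Q)}&\kk[y,z]/(z^2)&&-4&-3\\ \hline
\end{array}
\]
The three theorems below are due to Benson~\cite{B}.

\begin{theorem}\label{th:formal}
In each of the three cases, the DG algebra $C^*BG$ is formal.
\end{theorem}

\begin{theorem}\label{th:loops}
In Cases {\rm(S1)} and {\rm(S2)}, the ring $H_*\Omega BG\twohat$ is
$\Lambda(\hat x,\hat y)\otimes\kk[\hat z]$, with generators in degrees $2,3,4$
and $0,3,2$ respectively. A minimal model for $C_*\Omega BG\twohat$ has
$m_n=0$ for $n\ge4$, and has a $\kk[\hat z]$-trilinear $m_3$ whose only
non-zero values on monomials in $\hat x$ and $\hat y$ are
\[
m_3(\hat x,\hat y,\hat x)=\hat z^2,\quad
m_3(\hat x,\hat x\hat y,\hat x)=\hat x\hat z^2,\quad
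m_3(\hat y,\hat x,\hat x\hat y)=m_3(\hat x\hat y,\hat x,\hat y)=\hat y\hat z^2.
\]
This model is not formal. In Case {\rm(Q)}, $C_*\Omega BG\twohat$ is formal,
with homology $\Lambda(\hat y)\otimes\kk[\hat z]$, where $|\hat y|=3$ and
$|\hat z|=2$.
\end{theorem}

Benson's statement for Case~(S1) also records the second grading. Its meaning,
as in \cite[Chapter~3, \S6]{B}, is a self-dual assignment of degrees to the
arrows in Erdmann's presentation of the basic algebra of the principal block.
The presentation is recalled in Section~\ref{se:grading}.

\begin{theorem}\label{th:grading}
In Case {\rm(S1)}, let the Sylow $2$-subgroups have order $8q$. There is a
non-zero grading of this kind, unique up to a scalar. Suitably scaled, it gives
\begin{align*}
|x|&=-(3,q+1),&|y|&=-(4,4q),&|z|&=-(5,3q+1),\\
|\hat x|&=(2,q+1),&|\hat y|&=(3,4q),&|\hat z|&=(4,3q+1).
\end{align*}
Every doubly graded $A_\infty$ algebra whose homology is this doubly graded
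ring $R$ is formal.
\end{theorem}

Theorem~\ref{th:formal} is proved in Sections \ref{se:commute}--\ref{se:formal},
and Theorem~\ref{th:loops} in Section~\ref{se:loops}. Neither proof uses
Theorem~\ref{th:grading}, which is included to recover the whole of Benson's
statement. We do not discuss the dihedral and other fusion patterns in~\cite{B},
or the singularity categories.

The proof in~\cite{B} first replaces $G$ by a particular linear group, using
the classification of the groups concerned and Oliver's theorem that fusion
determines $BG\twohat$. It then computes a minimal resolution of $\kk$ from
Erdmann's description of the block. In the semidihedral cases, formality is
deduced from the second grading, or alternatively from explicit endomorphisms
of the resolution; Case~(Q) has its own calculation. None of these steps is
needed here for Theorems \ref{th:formal} and~\ref{th:loops}.

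Homotopy commutativity has long been used to prove formality when the
cohomology is a polynomial ring; see Munkholm~\cite{Mu}, and more recently
Horel~\cite{H}. Our Lemma~\ref{le:commute} is a consequence of the known fact
that all of $H^*BG$ lies in the $A_\infty$ centre studied by Briggs and
G\'elinas~\cite{BG}, and we prove it by an Eckmann--Hilton argument. What we add
is the observation that this lemma suffices for the three hypersurfaces above.

\section{Notation and background}\label{se:background}

All elements and maps are homogeneous, and there are no signs. An $A_\infty$
structure on $A$ is a square zero coderivation $\bb$ of the tensor coalgebra
$\bbar(A)=\bigoplus_{n\ge0}(\Sigma A)^{\otimes n}$, with components
$m_n\colon A^{\otimes n}\to A$ of degree $n-2$, and $m_0=0$. A morphism is a map
$f$ of DG coalgebras, with components $f_n$, $n\ge 1$. Any coderivation $D$ is
given in terms of its components $D_j\colon A^{\otimes j}\to A$, $j\ge0$, by
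\[
D[a_1|\dots|a_n]=\sum_{i,j}
[a_1|\dots|a_i|D_j(a_{i+1},\dots,a_{i+j})|a_{i+j+1}|\dots|a_n].
\]
For $c\in A$, let $\sigma_c$ be the coderivation whose only component is
$D_0=c$. It inserts $c$ into a word in all possible places:
\[
\sigma_c[a_1|\dots|a_n]=\sum_{i=0}^n[a_1|\dots|a_i|c|a_{i+1}|\dots|a_n].
\]
If $\phi$ is a Hochschild $n$-cochain on $R$ and $r\in R$, the
\emph{contraction} $\iota_r\phi$ is the $(n-1)$-cochain $\phi\sigma_r$. We write
$\delta$ for the Hochschild coboundary.

We need two standard facts \cite{Ka,Ke,LH}. First, a DG algebra $A$ has a
\emph{minimal model}: an $A_\infty$ structure on $H_*A$, with $m_1=0$ and $m_2$
the usual product, and a quasi-isomorphism $H_*A\to A$. Second,
quasi-isomorphisms have homotopy inverses. It follows that a quasi-isomorphism
$f$ with minimal source has a left inverse. Indeed, if $g$ is a homotopy inverse
then $(gf)_1=\id$, so $gf$ is invertible, and we take $(gf)^{-1}g$. Units may be
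ignored in questions of quasi-isomorphism \cite[\S3.2]{LH}.

We also use the following resolution, twice.

\begin{theorem}[{Tate \cite[Theorem~4]{T}}]\label{th:Tate}
Let $t_1,\dots,t_\ell$ be a regular sequence in a commutative Noetherian ring
$S$, and let $h=\sum c_it_i$ be a non zero-divisor. Let
$K=S/(h)\otimes\Lambda(X_1,\dots,X_\ell)$ be the Koszul algebra, with
$dX_i=t_i$. Then $S/(t_1,\dots,t_\ell)$ is resolved over $S/(h)$ by the DG
$K$-module
\[
\bigoplus_{j\ge0}KU_j,\qquad dU_j=\Bigl(\sum c_iX_i\Bigr)U_{j-1},
\]
where $U_j$ has resolution degree $2j$ and $U_{-1}=0$.
\end{theorem}

\section{Commuting cocycles}\label{se:commute}

In this section $G$ is any finite group. Let $P$ be a projective resolution of
$\kk$ over $\kk G$. As usual, we replace $C^*BG$ by the quasi-isomorphic DG
algebra $A=\End_{\kk G}(P)$.

\begin{lemma}\label{le:commute}
Let $n\ge3$, and let $f\colon R\to A$ be a minimal model with $m_i=0$ for
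$2<i<n$. Then $\iota_rm_n$ is a Hochschild coboundary for every $r\in R$.
\end{lemma}

\begin{proof}
Put $A'=\End_{\kk G}(P\otimes P)$, and let $j\colon A\to A'$ be the DG algebra
map $a\mapsto1\otimes a$. The augmentation $\ep$ of $P$ gives a homotopy
equivalence $\ep\otimes1\colon P\otimes P\to P$ with
$(\ep\otimes1)j(a)=a(\ep\otimes1)$, so $j$ is a quasi-isomorphism. By symmetry,
so is $a\mapsto a\otimes1$. We may therefore choose a left inverse
$g\colon A'\to R$ of $jf$, and a cocycle $c\in A\otimes1$ with $g_1(c)=r$.

Since $c$ is a cocycle commuting with every element of $j(A)$, we have
$\bb\sigma_c=\sigma_c\bb$ on words in $j(A)$. Hence
\[
D=g\,\sigma_c\,jf\colon\bbar(R)\to\bbar(R)
\]
commutes with $\bb$. It is a coderivation, because $\sigma_c$ is one and the
coalgebra maps $g$ and $jf$ compose to the identity. Its component $D_0$ is $r$.

Apply $\bb D=D\bb$ to a word of length $n-1$, and take the part of length one.
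The only operations which can occur are $m_2$, paired with $D_{n-2}$, and $m_n$,
paired with $D_0$. The resulting equation is $\iota_rm_n=\delta D_{n-2}$.
\end{proof}

\section{$\HH^*H^*BG$}\label{se:HH}

We return to the three rings in the table.

\begin{proposition}\label{pr:HH}
Let $\phi\colon R^{\otimes n}\to R$ be a Hochschild cocycle of degree $n-2$, with
$n\ge3$. If $\iota_r\phi$ is a coboundary for every $r\in R$, then $\phi$ is a
coboundary.
\end{proposition}

\begin{proof}
Consider first Cases (S1) and (S2). Apply Theorem~\ref{th:Tate} to
$S=R[x',y',z']$, the sequence $x+x'$, $y+y'$, $z+z'$, and
\[
h=x'^2y'+z'^2=y'(x+x')^2+x^2(y+y')+(z+z')^2.
\]
We obtain a free resolution $T=\bigoplus KU_j$ of $R$ over $S/(h)=R\otimes R$.
Call the Koszul variables $X$, $Y$, $Z$. In the grading inherited from $R$,
they have degrees $|x|$, $|y|$, $|z|$, and $U_j$ has degree $2j|z|$.

On the bar resolution $\bigoplus R\otimes R^{\otimes n}\otimes R$, the insertion
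operators $\sigma_r$ commute and square to zero. As $R$ is commutative,
$d\sigma_r+\sigma_rd$ is multiplication by $r\otimes1+1\otimes r$. So the bar
resolution is a DG $K$-module, with $X$, $Y$, $Z$ acting as $\sigma_x$,
$\sigma_y$, $\sigma_z$. We can choose the comparison map from $T$ to the bar
resolution to be $K$-linear: send $U_0$ to $1\otimes1$, and inductively send
$U_j$ to an element whose boundary is the image of the cycle $dU_j$.

Thus $\HH^*R$ is computed by $\Hom_{R\otimes R}(T,R)$, and the contractions are
dual to multiplication by $X$, $Y$, $Z$. Writing $\xi,\eta,\zeta,s^j$ for the
duals of $X,Y,Z,U_j$, this complex is
\[
\Lambda(\xi,\eta,\zeta)\otimes R[s],\qquad
\delta=x^2s\frac{\partial}{\partial\eta},\qquad
\iota_x=\frac{\partial}{\partial\xi},\quad
\iota_y=\frac{\partial}{\partial\eta},\quad
\iota_z=\frac{\partial}{\partial\zeta}.
\]
Since $x$ is not a zero-divisor, we have additively
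\begin{equation}\label{eq:HH}
\HH^*R=\Lambda(\xi,\zeta)\otimes R[s]/(x^2s).
\end{equation}
The class of $\phi$ is killed by $\iota_x$ and $\iota_z$, so it involves neither
$\xi$ nor $\zeta$. If non-zero, it is therefore $rs^j$, with $n=2j$ and
$r\in R/(x^2)$. Since $|z|$ is odd,
\[
|r|=2j|z|+(2j-2)\equiv2\pmod4.
\]
But $R/(x^2)$ has basis $y^i$, $xy^i$, $zy^i$, $xzy^i$ $(i\ge0)$, and the degrees
of these are all odd or divisible by four. So the class is zero.

In Case (Q), omit $x$, $x'$, $X$ and $\xi$. Then $\delta=0$ and
$\HH^*R=\Lambda(\eta,\zeta)\otimes R[s]$. The same argument applies, using
$\iota_y$, $\iota_z$ and the basis $y^i$, $zy^i$ of $R$.
\end{proof}

\begin{remark}
The use of Tate's resolution to compute Hochschild cohomology is standard; see
Buchweitz and Roberts~\cite{BR}. Formula~\eqref{eq:HH} agrees with
\cite[Chapter~3, \S\S7 and~12]{B}. The hypothesis on contractions cannot be
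dropped: in Case~(S1), $y^3\xi s$ is a non-zero class of the degree required
for $m_3$.
\end{remark}

\section{$A_\infty$ structure of $H^*BG$}\label{se:formal}

It remains to run Kadeishvili's induction.

\begin{proof}[Proof of Theorem~\ref{th:formal}]
Suppose that we have a minimal model with $m_i=0$ for $2<i<n$; for $n=3$ this is
no condition. The equation $\bb^2=0$ gives $\delta m_n=0$. By
Lemma~\ref{le:commute} and Proposition~\ref{pr:HH}, we have $m_n=\delta\psi$ for
some $\psi\colon R^{\otimes(n-1)}\to R$. Conjugate $\bb$ by the automorphism of
$\bbar(R)$ whose components are $\id$ and $\psi$. This leaves $m_i$ unchanged for
$i<n$, and replaces $m_n$ by $m_n+\delta\psi=0$.

Do this for $n=3,4,\dots$ in turn. The automorphism used to remove $m_n$ fixes
words of length less than $n-1$, so the infinite composite is defined. It is an
isomorphism from the original minimal model to $R$ with $m_2$ as its only
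operation.
\end{proof}

\section{Loops on $BG\twohat$}\label{se:loops}

The space $BG\twohat$ has the same mod two cohomology as $BG$, and its
fundamental group is a finite $2$-group \cite[VII.5]{BK}. The Eilenberg--Moore
theorem, in the form given in \cite[\S4.22]{DGI}, therefore identifies
$C_*\Omega BG\twohat$ with the derived endomorphism algebra of $\kk$ over
$C^*BG$. By Theorem~\ref{th:formal} we may replace $C^*BG$ by $R$. There is no
ambiguity about the module, since for degree reasons $\kk$ has only one strictly
unital $A_\infty$ module structure over $R$. Hence
\[
C_*\Omega BG\twohat\simeq\End_R(F),
\]
where $F$ is a free resolution of $\kk$ over $R$, graded by total degree.

We write down a quasi-isomorphism from the proposed model to $\End_R(F)$. The
operators, in matrix form, and the formula for $f_2$ are taken from
\cite[Chapter~3, \S9]{B}. Checking them directly makes the preceding obstruction
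theory there unnecessary.

\begin{proof}[Proof of Theorem~\ref{th:loops}]
In Cases (S1) and (S2), construct $F$ by applying Theorem~\ref{th:Tate} to
$\kk[x,y,z]$, the sequence $x,y,z$, and $h=xy\cdot x+z\cdot z$. Set
$Z_{2j}=U_j$ and $Z_{2j+1}=ZU_j$, so that $F$ has $R$-basis $X^iY^jZ_n$, with
$i,j\in\{0,1\}$ and $n\ge0$. Let $\tilde z$ be the operator which lowers $n$ by
one, with $Z_{-1}=0$, and put
\[
\tilde x=\frac{\partial}{\partial X}+yX\tilde z^2,\qquad
\tilde y=\frac{\partial}{\partial Y},\qquad u=Y\tilde z^2.
\]
The differential of $F$ is $d=x\tilde x+y\tilde y+z\tilde z$. The four operators
commute in pairs, except that $u\tilde y+\tilde yu=\tilde z^2$. So $\tilde x$,
$\tilde y$, $\tilde z$ are cycles, and
\[
\tilde y^2=u^2=0,\qquad [d,u]=y\tilde z^2=\tilde x^2.
\]

Let $H=\Lambda(\hat x,\hat y)\otimes\kk[\hat z]$, with the operations in the
theorem. Define $f_1\colon H\to\End_R(F)$ by
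$f_1(\hat x^i\hat y^j\hat z^n)=\tilde x^i\tilde y^j\tilde z^n$ for
$i,j\in\{0,1\}$. The quasi-isomorphism $\End_R(F)\to\Hom_R(F,\kk)$ takes these
cycles to the basis dual to the $X^iY^jZ_n$. So $f_1$ is a quasi-isomorphism of
complexes. Write $p_0=\hat x$ and $p_1=\hat x\hat y$, and set
\[
u_{00}=u,\qquad u_{01}=u\tilde y,\qquad u_{10}=\tilde yu,\qquad
u_{ij}=0\quad(i+j\ge2).
\]
Let $f_2$ be $\kk[\hat z]$-bilinear, with $f_2(p_i,p_j)=u_{ij}$, and zero if
either argument is $1$ or $\hat y$. Put $f_n=0$ for $n\ge3$. The equation
$\bb f=f\bb$ amounts to three identities:
\begin{align*}
[d,f_2(v_1,v_2)]&=f_1(v_1)f_1(v_2)+f_1(v_1v_2),\\
f_1m_3(v_1,v_2,v_3)&=f_1(v_1)f_2(v_2,v_3)+f_2(v_1v_2,v_3)\\
&\qquad{}+f_2(v_1,v_2v_3)+f_2(v_1,v_2)f_1(v_3),\\
f_2(v_1,v_2)f_2(v_3,v_4)&=f_2(m_3(v_1,v_2,v_3),v_4)+f_2(v_1,m_3(v_2,v_3,v_4)).
\end{align*}
It is enough to check them on $1,\hat y,p_0,p_1$. The first reduces to
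$[d,u_{ij}]=\tilde x^2\tilde y^{i+j}$. The right side of the second vanishes if
an argument is $1$, or if fewer than two arguments are among the $p_i$. The
other possibilities are listed below, and give exactly the stated $m_3$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}\hline
\text{Arguments}&\text{Right side}&\text{Non-zero only at}&\text{Value}\\ \hline
(p_i,\hat y,p_j)&u_{i+1,j}+u_{i,j+1}&(p_0,\hat y,p_0)&\tilde z^2\\
(p_i,p_j,p_l)&\tilde x(\tilde y^iu_{jl}+u_{ij}\tilde y^l)&(p_0,p_1,p_0)&
\tilde x\tilde z^2\\
(\hat y,p_i,p_j)&\tilde yu_{ij}+u_{i+1,j}&(\hat y,p_0,p_1)&\tilde y\tilde z^2\\
(p_i,p_j,\hat y)&u_{ij}\tilde y+u_{i,j+1}&(p_1,p_0,\hat y)&\tilde y\tilde z^2\\
\hline
\end{array}
\]
For the third identity we use $u^2=0$ and $u\tilde yu=\tilde z^2u$. Both sides
equal $\tilde z^2u_{0j}$ on $(p_0,p_1,p_0,p_j)$, equal $\tilde z^2u_{i0}$ on
$(p_i,p_0,p_1,p_0)$, and vanish elsewhere. Since $f_1$ is injective, so is the
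coalgebra map $f$, and hence $\bb^2=0$ on $\bbar(H)$. Thus $H$ is an $A_\infty$
algebra and $f$ is a quasi-isomorphism.

If $H$ were formal, $m_3$ would be a Hochschild coboundary. As $H$ is commutative
and $\hat x^2=0$, the values of any coboundary on $(\hat x,\hat x,\hat y)$,
$(\hat x,\hat y,\hat x)$ and $(\hat y,\hat x,\hat x)$ add up to zero. Those of
$m_3$ add up to $\hat z^2$, so $H$ is not formal.

In Case (Q), omit $x$ and $X$. Then $d=y\tilde y+z\tilde z$, and
$f_1\colon\Lambda(\hat y)\otimes\kk[\hat z]\to\End_R(F)$ is already a
quasi-isomorphism of DG algebras.
\end{proof}

\begin{remark}
The homology of these loop spaces was first calculated by Levi~\cite{L}.
\end{remark}

\section{The internal grading}\label{se:grading}

We now work in Case~(S1). Theorem~\ref{th:grading} is a statement about the
presentation of the block, so we recall this first. Over an algebraically closed
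field, the principal block is Morita equivalent to that of $PSL(3,p^m)$ or
$PSU(3,p^m)$ for a suitable $p^m$, by an equivalence preserving $\kk$
\cite[Theorem~1.1]{KLS}. The basic algebras are due to Erdmann \cite{E1,E2}; we
use the lettering of \cite[Chapter~3, \S6]{B}. The argument below works over any
field over which the presentation holds.

The quiver has vertices $\kk$, $M$, $N$ and arrows $a\colon\kk\to N$,
$c\colon N\to\kk$, $b\colon\kk\to M$, $e\colon M\to\kk$. In the linear case there
are also loops $d$ at $N$ and $f$ at $M$, and the relations are
\[
be=ef=fb=0,\quad da=aeb,\quad cd=ebc,\quad f^2=bcae,\quad ac=d^{2q-1}.
\]
In the unitary case the relations are
\[
be=acaca=cacac=0,\quad aca=a(ebca)^{2q-1}eb,\quad cac=(ebca)^{2q-1}ebc.
\]
The socle of the projective cover $P_\kk$ is spanned by $ebca$, respectively
$(ebca)^{2q}$, and the Cartan matrix $C$ is
\[
\begin{pmatrix}4&2&2\\2&3&1\\2&1&2q+1\end{pmatrix},\qquad\text{respectively}\qquad
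\begin{pmatrix}8q&4q&4q\\4q&2q+1&2q\\4q&2q&2q+2\end{pmatrix}.
\]
In both cases $(C^{-1})_{\kk\kk}=(3q+1)/(8q)$. A grading is \emph{self-dual} if
$|a|=|c|$ and $|b|=|e|$.

In place of a minimal resolution, we use the finite complex attached to a system
of parameters, an idea of Benson and Carlson~\cite{BC}.

\begin{proof}[Proof of Theorem~\ref{th:grading}]
A self-dual assignment of degrees makes the relations homogeneous precisely when
it is a multiple of
\[
(|a|,|b|,|d|,|f|)=(q-\tfrac12,\tfrac12,1,q),\qquad\text{respectively}\qquad
(|a|,|b|)=\tfrac12(q,1-q).
\]
With these choices, the socle of $P_\kk$ has degree $2q$. Each of $x,y,z$ spans
its cohomology group, so it has an internal degree. Call these $-\alpha$,
$-\beta$, $-\gamma$. The relation in $R$ gives
\begin{equation}\label{eq:one}
2\gamma=2\alpha+\beta.
\end{equation}

Work in the derived category of graded modules, and write $\langle-\rangle$ for
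the internal shift. Let $L$ be the fibre of
$x\colon\kk\to\Sigma^3\kk\langle\alpha\rangle$. Since $xy=yx$, the map $y$ lifts
to $L\to\Sigma^4L\langle\beta\rangle$. Let $W$ be the fibre of this lift,
represented by a minimal complex of projectives. Its homology consists of four
copies of $\kk$, in bidegrees $(0,0)$, $(2,\alpha)$, $(3,\beta)$ and
$(5,\alpha+\beta)$. As $x,y$ is a regular sequence, $\Ext^*(W,\kk)=R/(x,y)$, with
basis $1,z$. So $P_\kk$ occurs just twice in $W$, generated in bidegrees $(0,0)$
and $(5,\gamma)$.

Since $W$ is finitely built from $\kk$, it follows that $\Ext^*(W,W)$ is finite
dimensional. For each simple module $V$, Evens' theorem~\cite{Ev} shows that
$\Ext^*(W,V)$ is finitely generated over $R$, which acts through $\Ext^*(W,W)$.
Hence $W$ is bounded. The algebra is self-injective and $W$ is minimal, so the
differential kills socles, and the socle of the highest non-zero term survives
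in homology. This term is therefore $W_5$, and
\begin{equation}\label{eq:two}
\gamma+2q=\alpha+\beta.
\end{equation}

Let $C(t)$ be the graded Cartan matrix, and let $\nu(t)$ be the column of
alternating sums of graded multiplicities of the projectives in $W$. Its first
entry is $1-t^\gamma$. Taking Euler characteristics gives
\[
C(t)\nu(t)=\bigl((1+t^\alpha)(1-t^\beta),\,0,\,0\bigr)^{\mathsf T}.
\]
So $\nu(1)=0$, and differentiating at $t=1$ gives
$\gamma=2\beta(C^{-1})_{\kk\kk}=\beta(3q+1)/(4q)$. Now \eqref{eq:one} and
\eqref{eq:two} give $\beta=4q$, whence $\gamma=3q+1$ and $\alpha=q+1$. The
operators in Section~\ref{se:loops} are homogeneous for this grading, which
gives the degrees of $\hat x$, $\hat y$, $\hat z$.

For the last assertion, consider a monomial in \eqref{eq:HH} represented by an
$n$-cochain of degree $n-2$, with $n\ge3$. Degree minus Hochschild degree is $2$,
$4$, $8$ for $\xi$, $\zeta$, $s$, and is $-2$ for the monomial. So the monomial
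has the form
\[
(xz)^\ep y^{l+1-2\ep}\xi\zeta^is^j,\qquad \ep,i\in\{0,1\},\quad l=i+2j=n-1\ge2.
\]
Its internal degree is
\[
-(q-1)l-(3q-1)+\ep(4q-2)\le-(q-1)(l-1)<0.
\]
There are thus no obstructions of internal degree zero, and the induction of
Section~\ref{se:formal} applies to any doubly graded minimal $A_\infty$ structure
on $R$.
\end{proof}

\end{document}
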